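\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tO}{\tilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Universal ``Defective'' Logic:\\ A uniform ring of relaxation oscillators can run any program}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical relaxation oscillators that inhibit their neighbors by diffusion can imitate single logic gates. Menon and Sinha observed this numerically in a ring of FitzHugh--Nagumo units and suggested that such a medium may be capable of universal computation. Here we prove that it is. For their kinetics, with a suitably small recovery rate and a suitably large diffusion constant, the ring simulates any prescribed one-dimensional cellular automaton. All oscillators and couplings are identical, and there is no forcing or external clock. The machine is contained entirely in the initial state, as a frozen pattern of oscillator death that carries sparse oscillating defects. The simulation has constant overhead in space and time. It tolerates persistent perturbations up to a level that does not depend on the input, the size of the ring or the duration of the computation. Consequently, for one fixed set of parameters, reachability is PSPACE-hard on rings and undecidable on the infinite chain.
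\end{abstract}

\section{Introduction}

When a physical medium is said to compute, one should ask how much of the work is done by the medium and how much by whoever built or drives it. Cellular automata give the cleanest answer. A single rule, the same at every site and time, can carry out any computation that is written into the initial state~\cite{Cook}. It is natural to ask whether the standard continuous models of pattern formation share this property.

Continuous media are known to be universal when their equations are designed for the purpose. Cellular automata have been emulated by tailored partial differential equations~\cite{Omohundro}, by reaction-diffusion networks supplied with periodic inputs~\cite{Scalise}, and by driven oscillators with engineered interactions~\cite{Machado}. Recently, Cotler and Rubinfien constructed an autonomous polynomial reaction-diffusion system that simulates every Turing machine~\cite{Cotler}. Its species and reactions are built for the task, and the tape is stored in the digits of spatially uniform concentrations. Its tolerance to errors depends on the input, and no bound on the running time is given.

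Much less is known when the kinetics are given in advance. Chemical oscillators in microfluidic droplets, which communicate through an inhibitor~\cite{Toiya}, have been modeled by a ring of FitzHugh--Nagumo (FHN) units. This ring displays moving phase defects, spatially patterned oscillator death (SPOD), and chimera states in which arrested and oscillating units coexist~\cite{Singh}. Menon and Sinha found in simulations that its response to a perturbation of two sites reproduces the NAND truth table, and raised the possibility of universal computation~\cite{Menon}. Later numerical studies obtained a Fredkin gate from stimulated transitions between SPOD states~\cite{Shamim}, and collision gates in a lattice of circle maps~\cite{Bhoyar}. In these studies the gates are operated from outside. They do not show that the medium can store a result and feed it to further gates indefinitely.

In this article we prove that the ring of Ref.~\cite{Menon} does so on its own. To our knowledge, this is the first proof of universality for an autonomous and homogeneous array of a standard two-variable oscillator. The proof has three steps. First, a frozen binary pattern is used to place isolated units close to a double-zero bifurcation, so that they form a chain of oscillators with freely adjustable frequencies and damping. Second, resonances in this chain are used to build NOR gates. Third, the gates are wired into a circuit that needs no clock.

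Several ideas are borrowed. The abundance of stable patterns when a bistable species does not diffuse is well known~\cite{Weinberger,Harting}. Realizing prescribed dynamics on localized modes follows Vakulenko~\cite{Vakulenko}, who adjusts parameters of the equations where we adjust the initial state. Our patterns are generated by a sigma-delta rule~\cite{Daubechies}, and our estimates use the skew-gradient structure of the model~\cite{Yanagida}. We also use damped auxiliary modes to make interactions directional~\cite{Metelmann}, switches based on cooperative repression~\cite{Gardner}, and classical handshake protocols~\cite{Muller,Nakamura}.

\section{Model}

We consider the system of Ref.~\cite{Menon},
\begin{equation}\label{fhn}
\begin{split}
\dot u_j&=f(u_j)-v_j,\\
\dot v_j&=\epsilon\,(ku_j-v_j-b)+D_v\,\Delta v_j ,
\end{split}
\end{equation}
where $f(u)=u(1-u)(u-\alpha)$, $0<\alpha<1$, $k>0$, and $\Delta v_j=v_{j-1}+v_{j+1}-2v_j$. We also write $\nabla v_j=v_{j+1}-v_j$. The sites form a ring or the infinite chain $\mathbb Z$. A solution on a ring is a periodic solution on $\mathbb Z$, so we work on $\mathbb Z$ with the supremum norm.

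Let $u_-<u_+$ be the critical points of $f$, and let $v_\pm=f(u_\pm)$. Our only assumption is
\begin{equation}\label{osc}
ku_--v_-<b<ku_+-v_+ .
\end{equation}
It says that neither outer branch of the cubic carries an equilibrium, so that an isolated unit is a relaxation oscillator for small $\epsilon$. For $\alpha=0.139$ and $k=0.6$ it holds whenever $0.045\le b\le0.297$. This includes the value $b=0.1$ used in Ref.~\cite{Menon}.

A \emph{$\delta$-perturbed solution} of a system is a solution after arbitrary measurable functions of time, each bounded by $\delta$, have been added to its right-hand sides.

A cellular automaton has a finite alphabet $\Sigma$ and evolves by $\mathsf c_i^{\nu+1}=\mathsf F(\mathsf c_{i-1}^\nu,\mathsf c_i^\nu,\mathsf c_{i+1}^\nu)$. We assign to each cell a block of $L$ consecutive oscillators. A map is \emph{local} if its value at a position depends only on the data within a fixed distance and on the position modulo a fixed period. A local encoder or readout therefore cannot perform an unbounded computation itself.

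\section{Results}

\begin{theorem}\label{main}
Assume \eqref{osc}. For every cellular automaton and every $\epsilon_0>0$ there are $\epsilon\in(0,\epsilon_0)$, $D_v>0$, integers $L,P_0$, constants $\delta_0,t_0>0$, a local encoder and a local readout with the following property. It holds on $\mathbb Z$ and on every ring whose length is a multiple of $LP_0$.

Every $\delta_0$-perturbed solution of \eqref{fhn} that starts within $\delta_0$ of the encoding of a configuration $\mathsf c^0$ is bounded for all time. The readout of block $i$ is at each time either blank or an element of $\mathbb Z_3\times\Sigma$. Its non-blank values, with consecutive repetitions deleted, are exactly
\[
(\nu \bmod 3,\ \mathsf c_i^\nu),\qquad \nu=0,1,2,\dots,
\]
and the $\nu$th value appears by time $\nu t_0$.
\end{theorem}

The readout compares finitely many polynomials in the state with fixed thresholds. Since the solutions are uniformly bounded, small changes of the parameters count as perturbations, even if they vary from site to site. The theorem thus holds on an open set of parameters.

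The proof passes through two intermediate systems. The first is a chain with gain and loss,
\begin{equation}\label{kg}
\begin{split}
\dot X_i&=V_i-\Gamma_iX_i,\\
\dot V_i&=-\Omega_iX_i-J(X_{i-1}+X_{i+1})-X_i^2 .
\end{split}
\end{equation}
The second is a \emph{gate network},
\begin{equation}\label{gate}
\begin{split}
\tau_m\dot x_m&=1-(1+S_m)x_m+e_m(t),\\
S_m&=\textstyle\sum_{l\ne m}\lambda_{ml}x_l^2,\qquad |e_m|\le 1/10 .
\end{split}
\end{equation}
Here $\tau_m>0$ and $\lambda_{ml}\ge0$. Every cell contains a copy of the same finite set of gates, and gates are connected only within a cell or between adjacent cells.

\begin{proposition}\label{p1}
Let $J,\delta_1>0$, and let $\Omega_i,\Gamma_i$ be periodic real sequences. For every large integer $\ell$ there are $\epsilon\asymp1/(\ell\log^2\ell)$, $D_v=\epsilon\ell^2$, $\delta_0>0$, a periodic state $\bar U$, local affine observables $(X_i,V_i)$ and a local preparation map with the following property.

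Let $|X_i^0|,|V_i^0|\le1$, and take a $\delta_0$-perturbed solution of \eqref{fhn} starting within $\delta_0$ of the state prepared from $(X^0,V^0)$. Then $(X,V)$ starts within $\delta_1$ of $(X^0,V^0)$. As long as all $|X_i|,|V_i|\le2$, the solution stays within distance $1$ of $\bar U$, and $(X,V)$ is a $\delta_1$-perturbed solution of \eqref{kg} in rescaled time.
\end{proposition}

\begin{proposition}\label{p2}
For every gate network and $\delta_2>0$ there are $J,\delta_1>0$, periodic $\Omega_i,\Gamma_i$, local polynomial observables $x_m(X,V)$ and a local preparation map with the following property. Let $x_m^0\in[0,1]$. Every $\delta_1$-perturbed solution of \eqref{kg} starting within $\delta_1$ of the state prepared from $x^0$ satisfies $|X_i|,|V_i|\le1$ for all time. Its observables start within $\delta_2$ of $x^0$ and solve \eqref{gate} in rescaled time.
\end{proposition}

\begin{proposition}\label{p3}
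For every cellular automaton there are a gate network, $\delta_2>0$, a local encoder with values in $[0,1]$ and a threshold readout with the following property. Every solution of \eqref{gate} starting within $\delta_2$ of the encoding of $\mathsf c^0$ displays the sequences of Theorem~\ref{main}, the $\nu$th value appearing by time $18\nu$.
\end{proposition}

Proposition~\ref{p1} is proved in Sections~\ref{sA}--\ref{sC}, Proposition~\ref{p2} in Section~\ref{sD} and Proposition~\ref{p3} in Section~\ref{sE}. Auxiliary symbols are local to each of the three proofs.

\subsection{Frozen patterns}\label{sA}

Put $D_v=\epsilon\ell^2$ and $\Lambda=\log\ell$, and let $\ell\to\infty$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $\ell$, and $\tO$ also hides powers of $\Lambda$. Defects will sit at the multiples of an odd integer $n=\gamma\ell\Lambda+O(1)$, where $\gamma>0$ is a small constant. On the segment $0\le j\le n$ between two defects we write $\bar j=\min(j,n-j)$ and $\langle j\rangle=\min(\bar j,\ell)$.

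Let $\mathsf u_0(v)$ and $\mathsf u_1(v)$ be the left and right branches of $f^{-1}$. Describe a frozen unit by its branch $s_j\in\{0,1\}$ and its depth $w_j=v_+-v_j$ below the upper fold. The interior of a segment is stationary when
\begin{equation}\label{stat}
\begin{split}
\ell^2\Delta w_j&=G_{s_j}(w_j),\\
G_s(w)&=k\mathsf u_s(v_+-w)-(v_+-w)-b .
\end{split}
\end{equation}
Let $w_*=(v_+-v_-)/2$. By \eqref{osc}, there are $c_0\in(0,w_*)$ and $C_0$ such that
\[
2c_0\le G_1\le C_0/2,\qquad 2c_0\le -G_0\le C_0/2
\]
on $[0,w_*]$. We have $G_s'=1+k/|f'(\mathsf u_s)|\ge1$. The function $G_0$ is smooth there, while $G_1'\asymp w^{-1/2}$ and $-G_1''\asymp w^{-3/2}$. Write $g=G_1(0)$ and $\hat G=G_1-G_0$.

Extend $G_s$ outside $[0,w_*]$ with slope $1$. Then \eqref{stat} has a unique solution for every string $s$ and every pair of boundary values, since it is the Euler equation of a strictly convex, coercive function. The solutions we use will lie in $[0,w_*]$.

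\emph{Linear estimates.} For a potential $m_j\ge1$, let $\cG$ be the Dirichlet Green function of $H=-\ell^2\Delta+m$ on a segment. Let $\phi$ and $\psi$ solve $H\phi=H\psi=0$ with boundary values $(1,0)$ and $(0,1)$. Define
\[
Y=\ell^2(1-\phi_1),\quad Y'=\ell^2(1-\psi_{n-1}),\quad T=\ell^2\psi_1=\ell^2\phi_{n-1}.
\]
Then $\cG_{jl}=\psi_j\phi_l/T$ for $j\le l$, and $Y=T+\sum m_j\phi_j$. Comparison with the explicit case $m=1$, together with convexity, gives
\begin{equation}\label{green}
\begin{split}
&0\le\phi_j\lesssim \min(1,(n-j)/\ell)\,e^{-cj/\ell},\\
&0\le\cG_{jl}\lesssim\ell^{-2}\min(\langle j\rangle,\langle l\rangle)\,e^{-c|j-l|/\ell},\\
&|\cG_{j,l+1}-\cG_{jl}|\le\ell^{-2}.
\end{split}
\end{equation}
If also $m_j\lesssim\ell/\langle j\rangle$, then
\begin{equation}\label{lower}
\phi_j\gtrsim\min(1,(n-j)/\ell)\,e^{-Cj/\ell}.
\end{equation}
Indeed, along the potentials $1+t(m-1)$, $0\le t\le1$,
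\[
-\partial_t\log\phi_j\le\sum_{l\le j}\cG_{ll}m_l+\sum_{l>j}\cG_{jl}m_l\lesssim1+j/\ell .
\]
The mirror-image statements hold for $\psi$.

\emph{A reference pattern.} Fix a small $\theta\in(0,g/2)$, to be specified below. Write $\Pi_j=\ell^2\nabla w^\circ_j$, and start from $w_0^\circ=0$ and $\Pi_0=\theta$. Define the target slopes
\[
\Pi_j^*=C_0+c_0\max(0,\ell-|j-\ell|).
\]
For $1\le j<n/2$, choose $s_j^\circ=1$ if $\Pi_{j-1}<\Pi_j^*$ and $s_j^\circ=0$ otherwise. Then set $\Pi_j=\Pi_{j-1}+G_{s^\circ_j}(w^\circ_j)$. Build the other half of the segment in the same way from the right end, with initial slope $g-\theta$.

By induction, $|\Pi_j-\Pi_j^*|\le C_0$ and $\Pi_j\ge2c_0$ for $j\ge1$. Along a run of equal symbols, $\Pi_j-\Pi_j^*$ moves monotonically by at least $c_0$ per step, so runs have bounded length. It follows that
\[
\begin{aligned}
w_j^\circ&\asymp\langle j\rangle^2/\ell^2&&(0<j<n),\\
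w_j^\circ&=c_0+O(\Lambda/\ell)&&(\bar j\ge2\ell).
\end{aligned}
\]
The constants are uniform in $\theta$ except at the site $j=1$, where $s_1^\circ=1$ and $w_1^\circ=\theta/\ell^2$. In the \emph{windows} $2\ell<\bar j<3\ell$ we have $\nabla w^\circ=O(\ell^{-2})$.

The profile $w^\circ$ solves \eqref{stat} except at the two central sites. The two residuals there are $O(\ell\Lambda)$, and their sum is $O(1)$.

The next lemma shows that a binary string can control two real quantities very accurately. The \emph{end slopes} of a solution are $\ell^2(w_1-w_0)$ and $\ell^2(w_{n-1}-w_n)$. An \emph{exchange} replaces $01$ by $10$, or $10$ by $01$, inside a window.

\begin{lemma}\label{tune}
Let $\beta,\beta'\ge0$ be $o(\ell^{-2})$, and let $d,d'=o(1)$. There is a string, obtained from $s^\circ$ by $o(\ell)$ disjoint exchanges, whose solution with $w_0=\beta$ and $w_n=\beta'$ has end slopes
\[
\theta+d+O(\ell^{-3/2}),\qquad g-\theta+d'+O(\ell^{-3/2}).
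\]
This solution satisfies $|w-w^\circ|\lesssim\Lambda/\ell$ everywhere, and
\begin{equation}\label{core}
w_j-w_j^\circ=\beta+jd\,\ell^{-2}+O(j^2\ell^{-3})\quad(1\le j\le\ell),
\end{equation}
with the corresponding formula at the other end.
\end{lemma}

\begin{proof}
Consider any string $s$ obtained by $\varkappa\le c_1\ell$ disjoint exchanges. The difference $z=w-w^\circ$ satisfies
\[
Hz=-(s-s^\circ)\hat G(w^\circ)+\text{central residual},
\]
where $m\ge1$ consists of secant slopes of $G_s$. We estimate the three contributions to $z$ by \eqref{green}.

The boundary values contribute $o(\ell^{-2})$. The central residual contributes $O(\Lambda/\ell)$. This part solves the homogeneous equation in each half, so it is $o(\bar j\ell^{-2})$ for $\bar j\le3\ell$. Each exchange is a dipole and contributes $O(\ell^{-2})$, which convexity improves by a factor $\bar j/2\ell$ for $\bar j\le2\ell$. Thus $|z|\lesssim\Lambda/\ell$, and
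\begin{equation}\label{zb}
|z_j|\lesssim(\varkappa/\ell+o(1))\,\bar j\,\ell^{-2}\qquad(0<\bar j\le3\ell).
\end{equation}
For small $c_1$ this gives $w_j\asymp w_j^\circ$. All secant slopes between such solutions are therefore $\lesssim\ell/\langle j\rangle$.

The sum of $\ell^2\Delta z$ over any subinterval of a window is $O(1)$, and $z=O(1/\ell)$ there. Hence $\nabla w=O(\ell^{-2})$ in the windows.

Now pass from $s$ to another such string $\tilde s$. Since $\ell^2\cG_{1l}=\phi_l$, the left slope changes by exactly
\[
-\sum_l\phi_l\,(\tilde s_l-s_l)\,\hat G(w_l),
\]
where $\phi$ belongs to the secant potential between the two solutions. The right slope changes by the same sum with $\psi$ in place of $\phi$.

In the left window, \eqref{green}, \eqref{lower} and $\ell^2\Delta\phi=m\phi$ give
\[
\begin{aligned}
-\nabla\phi&\asymp\ell^{-1},&\Delta\phi&\asymp\ell^{-2},\\
\nabla\psi&=o(\ell^{-1}),&\Delta\psi&=o(\ell^{-2}).
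\end{aligned}
\]
A single exchange there changes the left slope by an amount $\asymp\ell^{-1}$. Two opposite exchanges at a distance $\asymp\sqrt\ell$ change it by an amount $\asymp\ell^{-3/2}$. In both cases we can choose the sign, and the right slope changes by $o(1)$ times as much. The right window behaves symmetrically.

Start from $s^\circ$, for which both slope errors are $o(1)$. Apply a single exchange at the end with the larger error, for as long as that error exceeds the largest possible step. Each move lowers the sum of the absolute errors by $\gtrsim\ell^{-1}$. After $o(\ell)$ moves both errors are $O(\ell^{-1})$. Repeating this with pairs brings them to $O(\ell^{-3/2})$ in $O(\sqrt\ell)$ further moves. Unused positions of the required kinds are always available, because runs in $s^\circ$ are bounded and only $o(\ell)$ sites have been used.

Finally, \eqref{zb} gives $\ell^2\Delta z_j=m_jz_j=O(1/\ell)$ for $j\le\ell$. Summing twice yields \eqref{core}.
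\end{proof}

\subsection{Tuning the defects}\label{sB}

For small $a>0$, let $u(a)$ be the point of the middle branch, close to $u_+$, at which $f'=a$. Its depth is $\beta(a)\asymp a^2$, and
\[
g(a):=ku(a)-f(u(a))-b=g+O(a).
\]
A subscript $(i)$ will denote the site $in$ of the $i$th defect.

Take periodic sequences $a_{(i)}\asymp1/(\ell\Lambda)$ and $d_i=o(1)$, and place defect $i$ at $u(a_{(i)})$. Fill the segments by Lemma~\ref{tune}, prescribing the slope $\theta+d_i$ to the right of defect $i$ and $g(a_{(i)})-\theta-d_i$ to its left. This gives a periodic state $\bar U=(\bar u,\bar v)$. In the time $\tau=\epsilon t$ it is stationary, apart from residuals $I_i=O(\ell^{-3/2})$ in the $v$ equations of the defects.

Set $a_j=f'(\bar u_j)$ at every site. Away from the defects, $a_j<0$ and $|a_j|\gtrsim\langle j\rangle/\ell$. From now on the potential is $m_j=1-k/a_j=G'_{s_j}(w_j)$. A superscript $\circ$ refers to the reference potential $m_j^\circ=G'_{s_j^\circ}(w_j^\circ)$.

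Let $\phi^i$ be the tent function that equals $\phi$ on the segment to the right of defect $i$, equals $\psi$ on the segment to its left, and vanishes elsewhere. The dynamics will be governed by two symmetric tridiagonal matrices,
\begin{equation}\label{mats}
\begin{split}
&\cK_{ii}=k/a_{(i)}-1-Y-Y',\qquad \cK_{i,i\pm1}=T,\\
&\sigma_{il}=\textstyle\sum_j\phi^i_j\phi^l_j\,(1-\epsilon k/a_j^2).
\end{split}
\end{equation}
Here $Y$, $Y'$ and $T$ are taken on the appropriate adjacent segments. Define also
\begin{equation}\label{scales}
\begin{split}
\cN&=\textstyle\sum_j(\phi^{\circ i}_j)^2,\qquad M=\sum_{j,l}\phi^{\circ i}_j\cG^\circ_{jl}\phi^{\circ i}_l,\\
\eta^2&=T^\circ/(MJ),
\end{split}
\end{equation}
where $\cG^\circ$ acts on each segment separately.

Equations \eqref{green} and \eqref{lower} give $\cN,M\asymp\ell$ and $\ell e^{-Cn/\ell}\lesssim T^\circ\lesssim\ell e^{-cn/\ell}$. Once $\theta$ is fixed, we choose $\gamma$ so small that, for large $\ell$ and some $c'>0$,
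\begin{equation}\label{eta}
\ell^{-1/10}\le\eta\le\ell^{-c'} .
\end{equation}
Since $m_j^\circ\asymp\ell/\langle j\rangle$ where $s_j^\circ=1$, and runs are bounded, we also have $Y^\circ,Y'^\circ\asymp\ell\Lambda$.

\begin{lemma}\label{par}
One can choose $\epsilon\asymp1/(\ell\Lambda^2)$, $a_*\asymp1/(\ell\Lambda)$, and periodic $a_{(i)}=a_*(1+O(\eta))$ and $d_i=O(\eta\Lambda)$, such that
\[
\begin{aligned}
\cK_{ii}&=\eta^2M(\Omega_i+o(1)),&\cK_{i,i\pm1}&=\eta^2M(J+o(1)),\\
\sigma_{ii}&=-\eta M(\Gamma_i+o(1)),&\sigma_{i,i\pm1}&=o(\eta M).
\end{aligned}
\]
\end{lemma}

\begin{proof}
For $\hat m=m-m^\circ$ we have the resolvent identities
\[
\begin{gathered}
\phi-\phi^\circ=-\cG^\circ(\hat m\phi),\qquad T-T^\circ=-\textstyle\sum\hat m\phi\psi^\circ,\\
Y-Y^\circ=\textstyle\sum\hat m\phi\phi^\circ .
\end{gathered}
\]
By Lemma~\ref{tune}, $\hat m$ is the sum of $(s-s^\circ)\hat G'(w)$ and a term of size $O(\Lambda\ell\langle j\rangle^{-2})$. The first term consists of $o(\ell)$ dipoles, and $\nabla\phi,\nabla\psi=O(1/\ell)$ in the windows. Each dipole therefore contributes $O(\ell^{-2})$ to $\phi$, and $O(\ell^{-1})$ to $T$ and $Y$. Estimating the second term by \eqref{green}, we obtain
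\begin{equation}\label{cmp}
\begin{gathered}
\phi-\phi^\circ=\tO(1/\ell),\qquad T=T^\circ+\tO(1),\\
\textstyle\sum_l\cG_{jl}|\hat m_l|=o(1).
\end{gathered}
\end{equation}

Now count $j$ from a defect, with either sign. By \eqref{core}, the depths for $0<|j|\le\ell$ agree up to $O(j^2\ell^{-3})$ with
\[
w_j(a,d)=w_j^\circ+\beta(a)+jd\,\ell^{-2}.
\]
Define the smooth functions
\[
\begin{split}
\cY(a,d)&=1+Y^\circ+Y'^\circ+\sum\big[G'_{s_j^\circ}(w_j(a,d))-m_j^\circ\big],\\
\cS(a,d)&=\sum f'\big(\mathsf u_{s_j^\circ}(v_+-w_j(a,d))\big)^{-2},
\end{split}
\]
with sums over $0<|j|\le\ell$. Convexity gives $1-\phi^i_j\lesssim|j|\Lambda/\ell$. Thus, at defect $i$,
\begin{equation}\label{YS}
\begin{split}
1+Y+Y'&=\cY(a_{(i)},d_i)+\tO(1),\\
\textstyle\sum_{j\ne0}(\phi_j^i/a_j)^2&=\cS(a_{(i)},d_i)+\tO(\ell).
\end{split}
\end{equation}

For $a\lesssim1/(\ell\Lambda)$ and $|d|\le\theta/2$, direct differentiation gives
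\[
\begin{gathered}
\cY\asymp\ell\Lambda,\qquad|\partial_a\cY|\lesssim a\ell^3,\\
\cS\lesssim\ell^2,\qquad|\partial_d\cS|\lesssim\ell^2,\qquad|\partial_a\cS|\lesssim a\ell^4 .
\end{gathered}
\]
In $\partial_d\cY=\ell^{-2}\sum jG''_{s_j^\circ}(w_j(a,d))$, the term $j=1$ is at most $-c\ell\theta^{-3/2}$. The remaining terms total $O(\ell)$, uniformly in $\theta$. We fix $\theta$ so small that $\partial_d\cY\le-\ell$.

By the intermediate value theorem there is $a_*\asymp1/(\ell\Lambda)$ with $k/a_*=\cY(a_*,0)$. Define $\epsilon$ by
\[
\epsilon k\,\big(a_*^{-2}+\cS(a_*,0)\big)=\cN .
\]
Then $\epsilon\asymp1/(\ell\Lambda^2)$ and $\epsilon k/a_*^2=\cN(1+o(1))$. Put
\[
a_{(i)}=a_*\big(1-\eta M\Gamma_i/(2\cN)\big),
\]
and choose $d_i$ to solve $k/a_{(i)}-\cY(a_{(i)},d_i)=\eta^2M\Omega_i$. The discrepancy at $d_i=0$ is $O(\eta\ell\Lambda)$, so a solution $d_i=O(\eta\Lambda)$ exists.

Errors $\tO(1)$ are $o(\eta^2M)$ by \eqref{eta}, which proves the claims about $\cK$. Next, \eqref{cmp} and \eqref{YS} give
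\[
\sigma_{ii}=\cN-\epsilon k\big(a_{(i)}^{-2}+\cS(a_{(i)},d_i)\big)+\tO(1).
\]
The change of $\cS$ from $\cS(a_*,0)$ contributes $O(\eta\ell/\Lambda)$, and the change of $a^{-2}$ contributes $-\eta M(\Gamma_i+o(1))$. Finally, $\phi_j\psi_j=T\cG_{jj}\lesssim T/\ell$, so $\sigma_{i,i\pm1}=\tO(T)=o(\eta M)$.
\end{proof}

\subsection{Dynamics of the defects}\label{sC}

Write $U=(y,\xi)=(u-\bar u,v-\bar v)$, and let a prime denote $d/d\tau$. Then
\begin{equation}\label{dev}
\begin{split}
U'&=\cL U+(\epsilon^{-1}\mathsf n,0)+\textstyle\sum_iI_ie_i,\\
\cL U&=\big(\epsilon^{-1}(ay-\xi),\ ky-\xi+\ell^2\Delta\xi\big).
\end{split}
\end{equation}
Here $\mathsf n_j=\frac12f''(\bar u_j)y_j^2-y_j^3$, and $e_i$ is the unit $\xi$ vector at defect $i$. We omit the external perturbation for now. The operator $\cL$ is symmetric for the indefinite form
\[
[U,\tilde U]=\textstyle\sum_j(\xi_j\tilde\xi_j-\epsilon ky_j\tilde y_j).
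\]
Changing the minus sign to a plus sign defines an inner product $\langle\cdot,\cdot\rangle$ and its norm $\|\cdot\|$.

\emph{Slow coordinates.} Let $\chi^i=\cG\big((1-\epsilon k/a^2)\phi^i\big)$, which vanishes at all defects. Define
\[
E_i=(\phi^i/a,\ \phi^i),\qquad F_i=(\chi^i/a-\epsilon\phi^i/a^2,\ \chi^i).
\]
Then $[E_i,E_l]=\sigma_{il}$, and
\begin{equation}\label{jordan}
\cL E_i=\sum_l\cK_{il}e_l,\qquad\cL F_i=-E_i+\sum_l\sigma_{il}e_l .
\end{equation}
The first identity follows by substitution. Substitution also shows that $\cL F_i+E_i$ is a combination of the $e_l$. Its coefficients are found by pairing with $E_l$, since $[E_l,\cL F_i]=[\cL E_l,F_i]=0$.

Summing over the frozen sites of a segment gives $\epsilon\sum a_j^{-2}\lesssim\ell/\Lambda^2$. Hence $\chi^i=\cG\phi^i+O(\Lambda^{-2})=O(1)$, $\|E_i\|^2\lesssim\ell$ and $\|F_i\|^2=\tO(\ell)$. Moreover,
\begin{equation}\label{mass}
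\begin{split}
[F_i,E_l]&=\textstyle\sum\chi^i(1-\epsilon k/a^2)\phi^l+\epsilon^2k\sum\phi^i\phi^l/a^3\\
&=M\delta_{il}+o(\ell).
\end{split}
\end{equation}
Indeed, the last sum contributes $O(\ell/\Lambda)$. The diagonal entry then follows from \eqref{cmp} and $\cG-\cG^\circ=-\cG\hat m\cG^\circ$. The neighboring entries are small by the exponential decay in \eqref{green}, and all others vanish.

Set $x_l=a_{(l)}y_{(l)}$, and decompose
\[
U=\textstyle\sum_lx_lE_l+W,\qquad W=(\tilde y,\tilde\xi),
\]
so that $\tilde y$ vanishes at the defects. The $y$ equation of defect $l$ reads
\begin{equation}\label{defect}
\epsilon y_{(l)}'=\mathsf n_{(l)}-\tilde\xi_{(l)},\qquad\xi_{(l)}=x_l+\tilde\xi_{(l)} .
\end{equation}
Define
\[
\begin{split}
p_i&=[E_i,U]+\epsilon\textstyle\sum_l\cK_{il}y_{(l)},\\
q_i&=[F_i,U]+\epsilon\textstyle\sum_l\sigma_{il}y_{(l)} .
\end{split}
\]
Let $\mathbf N=(\epsilon^{-1}\mathsf n,0)$. Equations \eqref{dev}, \eqref{jordan} and \eqref{defect} give the exact identities
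\begin{equation}\label{pq}
\begin{split}
p_i'&=\textstyle\sum_l\cK_{il}(x_l+\mathsf n_{(l)})+I_i+[E_i,\mathbf N],\\
q_i'&=-[E_i,U]+\textstyle\sum_l\sigma_{il}(x_l+\mathsf n_{(l)})+[F_i,\mathbf N].
\end{split}
\end{equation}
Introduce the scales
\[
\cQ=\frac{k|f''(u_+)|}{2a_*^3},\quad \cA=\frac{\eta^2M}{\cQ}\asymp\frac{\eta^2}{\ell^2\Lambda^3},\quad\cB=\sqrt\ell\,\cA .
\]
The observables of Proposition~\ref{p1} are
\[
X_i=q_i/(M\cA),\qquad V_i=-p_i/(\eta M\cA).
\]
The prepared state is given by
\[
U=\cA\sum_l\big(X_l^0E_l+\eta(\Gamma_lX_l^0-V_l^0)F_l\big).
\]
By \eqref{mass} and Lemma~\ref{par}, it has $(X,V)=(X^0,V^0)+o(1)$ and $x_l=\cA(X_l^0+o(1))$. It also has $\|W\|_l=\tO(\eta\cB)$, where $\|\cdot\|_l$ is the norm on the two segments adjacent to defect $l$.

\emph{The frozen units follow the defects.} Consider a time interval on which, for all $l$,
\begin{equation}\label{boot}
|X_l|,|V_l|\le2,\quad|x_l|\le3\cA,\quad\|W\|_l\le\eta^{1/2}\cB .
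\end{equation}
On this interval,
\begin{equation}\label{small}
\begin{gathered}
\textstyle\sum_{\rm frozen}y_j^2\lesssim\ell^2\cA^2,\qquad|\mathsf n_{(l)}|\lesssim\eta^2\cA,\\
[E_l,W]=[E_l,U]-\textstyle\sum_i\sigma_{li}x_i=O(\eta\ell\cA),
\end{gathered}
\end{equation}
where the first sum runs over any one segment. By \eqref{eta}, we also have $I_l=o(\eta^2M\cA)$.

Fix $i$, and insert the weight $\rho_j=\exp(-\Lambda^{-2}|j-in|/n)$ in the inner product. Let
\[
\cD=\sum_j\rho_j\big(\tilde\xi_j^2+\ell^2|\nabla\tilde\xi_j|^2+k|a_j|\tilde y_j^2\big).
\]
Let $\cD_l$ be the same sum, without weights, over the two segments adjacent to defect $l$. Then $\sum_l\rho_{(l)}\cD_l\asymp\cD$. Since $|a_j|\gg\epsilon$ at frozen sites, $\cD\ge\|W\|_\rho^2$. The discrete trace inequality and \eqref{defect} give
\begin{equation}\label{trace}
\begin{split}
|\tilde\xi_{(l)}|&\lesssim\ell^{-1/2}\cD_l^{1/2},\\
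|x_l'|&\lesssim\Lambda\ell^{-1/2}\big(\cD_l^{1/2}+\eta^2\cB\big).
\end{split}
\end{equation}
The remainder obeys
\[
W'=\cL W-\sum_lx_l'E_l+\sum_l(\cK x+I)_le_l+\mathbf N .
\]
We take the weighted inner product of each term with $W$.

\begin{enumerate}
\item The unstable $y$ equations of the defects drop out, because $\tilde y_{(l)}=0$. The cross terms $\pm k\tilde y\tilde\xi$ cancel. Summation by parts gives $\langle W,\cL W\rangle_\rho=-(1+o(1))\cD$.

\item We have $\langle E_l,W\rangle=[E_l,W]+2\epsilon k\sum\phi^l_j\tilde y_j/a_j$. By the Cauchy--Schwarz inequality, the last term is
\[
\lesssim\epsilon\ell^{3/2}\cD_l^{1/2}\lesssim\Lambda^{-2}(\ell\cD_l)^{1/2}.
\]
The relative variation of $\rho$ on the support of $E_l$ is $O(\Lambda^{-2})$, which causes an error of the same size. By \eqref{small} and \eqref{trace}, $|x_l'\langle E_l,W\rangle_\rho|$ is therefore
\[
\lesssim\rho_{(l)}\Lambda\big(\cD_l^{1/2}+\eta^2\cB\big)\big(\Lambda^{-2}\cD_l^{1/2}+\eta\cB\big).
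\]

\item Since $(\cK x+I)_l=O(\eta^2\ell\cA)$, the source at defect $l$ contributes $O(\rho_{(l)}\eta^2\cB\cD_l^{1/2})$.

\item At frozen sites, $|\tilde y_j|\lesssim(\ell\cD_l)^{1/2}$. By \eqref{small}, the nonlinearity contributes $O(\rho_{(l)}\eta^2\cB\cD_l^{1/2})$ per segment.
\end{enumerate}
In item 2 the coefficient of $\cD_l$ is $O(1/\Lambda)$, so this term is absorbed by item 1. Young's inequality and $\sum_l\rho_{(l)}\lesssim\Lambda^2$ now give
\[
\big(\|W\|_\rho^2\big)'\le-\|W\|_\rho^2+\tO(\eta^2\cB^2).
\]
Hence $\|W\|_i=\tO(\eta\cB)$, uniformly in $i$ and in time. By \eqref{mass}, $x_i=\cA(X_i+o(1))$. These estimates strictly improve the last two bounds in \eqref{boot}. By continuity, those bounds persist for as long as the first one holds.

\emph{The limiting equations.} In $[E_i,\mathbf N]=-k\sum\phi_j^i\mathsf n_j/a_j$, the defect contributes $\cQ x_i^2(1+o(1))$. The frozen sites contribute $O(\ell^3\cA^2)=o(\cQ\cA^2)$. In the same way, $[F_i,\mathbf N]=O(\cQ\cA^2)=o(\eta M\cA)$. Also $[E_i,U]=p_i+o(\eta M\cA)$.

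Substitute these estimates and Lemma~\ref{par} into \eqref{pq}. In the time $\eta\tau$, the result is \eqref{kg} with errors that are uniformly $o(1)$. The bounds \eqref{boot} also make $U$ uniformly $o(1)$.

Finally, fix a large $\ell$. Errors of size $\delta_0$ in the initial state and in \eqref{fhn} add at most $C(\ell)\delta_0$ to each inequality above, because every sum is either local or exponentially weighted. Taking $\delta_0$ small proves Proposition~\ref{p1}. \hfill$\square$

\subsection{Gates from resonances}\label{sD}

\emph{Layout.} Call gates $m$ and $l$ \emph{linked} if $\lambda_{ml}+\lambda_{lm}>0$. Increase both weights of each linked pair by a small positive constant, and call the results $\lambda'_{ml}$ and $\lambda'_{lm}$.

Give each cell $B$ consecutive sites of \eqref{kg}, in the same arrangement for all cells:
\begin{itemize}
\item one site for each gate, immediately followed by a \emph{pump} site;
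\item one \emph{helper} site for each pump;
\item two helper sites for each linked pair whose left member lies in the cell.
\end{itemize}
A helper together with its pair, or with its pump counted twice, is a \emph{designed triad}. Its diameter is at most $R=2B$.

Choose $r\ge20R$ with $r\equiv1\pmod B$, and a period $P>10r$ divisible by $B$. The gate at site $m$ and the pump at site $m+r$ are called \emph{partners}.

Give the gates in one period rationally independent frequencies $\omega_m>0$, and repeat these periodically. A pump has the frequency of its partner, and its helper has twice that frequency. The two helpers of a linked pair have frequencies $\omega_m+\omega_l$ and $|\omega_m-\omega_l|$.

Among sites at distance at most $4r$, only partners have equal frequencies. Consider also a relation $\pm\omega_j\pm\omega_l\pm\omega_m=0$ among sites within distance $2r$ of one another. By parity of the integer coefficients, it involves either three helpers or exactly one. In the second case, rational independence shows that it is a designed triad, possibly with one or both of the other members replaced by their partners. After any such replacement, its diameter is at least $r-R$.

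\emph{Normal modes.} We now let $J\to0$ with the layout fixed. Let $\mathsf H$ be the tridiagonal matrix with diagonal entries $\Omega_j$ and off-diagonal entries $J$. Restrict it to the window $|j-m|<r$, in which no other site has frequency $\omega_m$.

By the implicit function theorem, we can choose periodic $\Omega_j=\omega_j^2+O(J^2)$ so that each such restriction has the simple eigenvalue $\omega_m^2$. Its unit eigenvector, extended by zero, satisfies
\begin{equation}\label{vec}
\begin{split}
\varphi_m(j)&=J^{|j-m|}\big(t_{mj}+O(J)\big),\\
t_{mj}&=\textstyle\prod_l(\omega_m^2-\omega_l^2)^{-1}\ne0
\end{split}
\end{equation}
inside the window. The product runs over the sites from $m$ (excluded) to $j$ (included).

The residual $(\mathsf H-\omega_m^2)\varphi_m$ is supported at $m\pm r$, where it has exact order $J^r$. By the symmetry of $\mathsf H$, modes of different frequencies have overlap $O(J^r)$. The same holds for partners by \eqref{vec}. Thus the matrix $\Phi=I+O(J)$ with columns $\varphi_m$ satisfies $\Phi^{-1}=\Phi^T+O(J^r)$.

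Put $z_m=\varphi_m^T(\omega_mX+iV)/\sqrt{2\omega_m}$. For $|z|,|\Gamma|\lesssim J$, Eq.~\eqref{kg} becomes
\begin{equation}\label{modes}
\begin{split}
\dot z_m={}&-i\omega_mz_m-\textstyle\sum_l\gamma_{ml}(z_l+\bar z_l)\\
&-iJ^r\textstyle\sum_{l=m\pm r}t'_{ml}(z_l+\bar z_l)\\
&-i\textstyle\sum_{j,l}C_{mjl}(z_j+\bar z_j)(z_l+\bar z_l)\\
&+O(J^{r+1}|z|).
\end{split}
\end{equation}
The $t'_{ml}$ are nonzero real constants, and
\[
\begin{split}
\gamma_{ml}&=\tfrac12\sqrt{\omega_m/\omega_l}\,\textstyle\sum_j\Gamma_j\varphi_m(j)\varphi_l(j),\\
C_{mjl}&=(8\omega_m\omega_j\omega_l)^{-1/2}\textstyle\sum_{j'}\varphi_m(j')\varphi_j(j')\varphi_l(j').
\end{split}
\]
The matrix $(\varphi_m(j)^2)$ is $I+O(J)$. We can therefore prescribe the periodic sequence $\gamma_m:=\gamma_{mm}$ freely, with $|\Gamma|\lesssim\max|\gamma_m|$.

A triad of diameter $d$ has $C=O(J^d)$. For a designed triad this order is exact. Indeed, the exponent $|j'-m|+|j'-j|+|j'-l|$ has a unique minimum at the median of the three sites, and that term is nonzero by \eqref{vec}. Writing $C_c$ for the coefficient of the designed triad with helper $c$, we have $J^R\lesssim|C_c|\lesssim1$.

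\emph{Averaging.} Set $h=J^{r/5}\le J^{4R}$ and $z=h^4Z$. For gates and pumps take $\gamma_m=h^5\hat\gamma_m$. For the helper of a pair take $\gamma_c=4C_c^2h^3/\kappa_c$, and for the helper of a pump take $\gamma_c=2C_c^2h^3/\kappa_c$. The constants $\hat\gamma_m\in\mathbb R$ and $\kappa_c>0$ are chosen below.

For bounded $Z$, all terms other than $-i\omega_mZ_m$ are $O(h^3)$. They have finite range, and the nonzero detunings belong to a finite set independent of $J$. One averaging step, which is a local polynomial change $Z\mapsto Z+O(h^3)$, therefore removes the nonresonant terms with an error $O(h^6)$. We keep the letter $Z$ for the new variables and pass to the rotating frame.

Write the helper amplitudes as $Z_c=(h/C_c)\Xi_c$, and suppose that the $\Xi_c$ are bounded. The unwanted resonant terms then have the following sizes:
\begin{itemize}
\item $O(h^6J^{-2R})$ for triads of three helpers;
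\item $O(h^4J^{r-R})$ for triads with a partner substituted;
\item $O(h^3J^r)$ for the cross-damping of partners.
\end{itemize}
These and the earlier errors are all $O(Jh^5)$.

In the time $s=h^5t$, the sum-frequency helper of a pair $m,l$ obeys
\begin{equation}\label{helper}
\frac{h^2}{C_c^2}\frac{d\Xi_c}{ds}=-\frac4{\kappa_c}\Xi_c-2iZ_mZ_l+o(1).
\end{equation}
It contributes $-2i\bar Z_l\Xi_c$ to $dZ_m/ds$, and $-2i\bar Z_m\Xi_c$ to $dZ_l/ds$.

If $\omega_m>\omega_l$, the difference-frequency helper obeys \eqref{helper} with $Z_m\bar Z_l$ in place of $Z_mZ_l$. It contributes $-2iZ_l\Xi_c$ to $dZ_m/ds$, and $-2iZ_m\bar\Xi_c$ to $dZ_l/ds$.

For the helper of a pump $p$, the right-hand side of \eqref{helper} is $-2\Xi_c/\kappa_c-iZ_p^2+o(1)$. It contributes $-2i\bar Z_p\Xi_c$ to $dZ_p/ds$.

We start each helper at the value that makes its right-hand side vanish, up to $o(1)$. While the gates and pumps are bounded, so are their derivatives in $s$. Since $h/C_c\to0$, variation of constants keeps each helper within $o(1)$ of this instantaneous equilibrium. For a gate $m$ and its pump $p=m+r$, we obtain
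\begin{equation}\label{slow}
\begin{split}
\frac{dZ_m}{ds}&=-\Big(\hat\gamma_m+\sum_l\kappa_{ml}|Z_l|^2\Big)Z_m-it'_{mp}Z_p+o(1),\\
\frac{dZ_p}{ds}&=-\big(\hat\gamma_p+\kappa_p|Z_p|^2\big)Z_p-it'_{pm}Z_m+o(1).
\end{split}
\end{equation}
Here $\kappa_p$ is the constant of the pump's helper. For a linked pair with $\omega_m>\omega_l$, whose sum and difference helpers have constants $\kappa_+$ and $\kappa_-$,
\[
\kappa_{ml}=\kappa_++\kappa_-,\qquad\kappa_{lm}=\kappa_+-\kappa_- .
\]
Any values with $\kappa_{ml}>\kappa_{lm}>0$ can therefore be realized.

\emph{Choice of constants.} Choose periodic amplitudes $A_m>0$ for the gates. Let them increase so rapidly with $\omega_m$ that
\[
\frac{\lambda'_{ml}}{\tau_mA_l^2}>\frac{\lambda'_{lm}}{\tau_lA_m^2}
\]
for all linked pairs with $\omega_m>\omega_l$. For a large constant $\mu$, set $A_p=\mu A_m/(\tau_mt'_{mp})$ and
\[
\hat\gamma_m=\frac\mu{\tau_m},\quad\kappa_{ml}=\frac{\mu\lambda'_{ml}}{\tau_mA_l^2},\quad\hat\gamma_p=-\mu,\quad\kappa_p=\frac{\mu}{A_p^2}.
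\]
Write $Z_m=A_m\zeta_m$ and $Z_p=iA_p\pi_m$. In the time $\mu s$, Eq.~\eqref{slow} reads
\[
\begin{split}
\tau_m\dot\zeta_m&=\pi_m-\Big(1+\sum_l\lambda'_{ml}|\zeta_l|^2\Big)\zeta_m+o(1),\\
\dot\pi_m&=(1-|\pi_m|^2)\pi_m+O(\mu^{-2})+o(1).
\end{split}
\]

Start near $\pi_m=1$ and $\zeta_m=x_m^0$. These equations keep $|\zeta_m|\le2$, and they keep $|\pi_m|-1$ and $\dot\pi_m$ of size $O(\mu^{-2})+o(1)$. By continuity, this justifies for all time the boundedness assumed above. In particular, $X,V=O(h^4)$.

The product $\zeta_m\bar\pi_m$ satisfies the equation for $\zeta_m$ with the source $\pi_m$ replaced by $1$, up to $O(\mu^{-2})+o(1)$. Its imaginary part is damped and stays that small. Hence $x_m=\operatorname{Re}(\zeta_m\bar\pi_m)$ satisfies \eqref{gate}. To obtain $|e_m|\le1/10$, choose in turn $\lambda'-\lambda$ small, the $A_m$, $\mu$ large, $J$ small, and $\delta_1$ small.

Partners rotate at the same frequency, so $x_m$ is a time-independent local polynomial in $(X,V)$. To prepare the initial state, ignore the averaging transformation and use $\Phi$ in place of $(\Phi^T)^{-1}$. This preparation is local. It changes $Z$ by $O(h^3)$ and $\Xi$ by $O(h^2)$, which is allowed. Proposition~\ref{p2} follows. \hfill$\square$

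\subsection{Logic without a clock}\label{sE}

\emph{The protocol.} Each cell has three registers, indexed by $\mathbb Z_3$. Register $\nu$ consists of Boolean variables $(\nu,\mathsf a)$, $\mathsf a\in\Sigma$, called \emph{rails}. It is \emph{empty} if all its rails are off, and \emph{full} otherwise. The rail $(\nu,\mathsf a)$ of cell $i$ has two guards, which refer to the cells $i-1,i,i+1$:
\begin{itemize}
\item \emph{set}: their registers $\nu+1$ are empty, and their registers $\nu-1$ have rails on whose symbols $\mathsf F$ maps to $\mathsf a$;
\item \emph{reset}: their registers $\nu-1$ are empty, and their registers $\nu+1$ are full.
\end{itemize}
The two guards exclude each other. Each is built by AND and OR from statements that a rail is on or that a rail is off. A rail is \emph{enabled} if it is off and its set guard holds, or if it is on and its reset guard holds.

Cell $i$ is in stage $2\nu$ if only the rail $(\nu,\mathsf c_i^\nu)$ is on. It is in stage $2\nu+1$ if, in addition, $(\nu+1,\mathsf c_i^{\nu+1})$ is on. A state is \emph{legal} if every cell is in some stage and neighboring stages differ by at most one. We start with all cells in stage $0$.

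In a legal state, a cell in stage $2\nu$ can only set the rail $(\nu+1,\mathsf c_i^{\nu+1})$. It is enabled to do so exactly when both neighbors are in stage $2\nu$ or $2\nu+1$. A cell in stage $2\nu+1$ can only reset its rail in register $\nu$. It is enabled to do so exactly when both neighbors are in stage $2\nu+1$ or $2\nu+2$.

Thus a cell can advance precisely when no neighbor is behind it, and switching any set of enabled rails preserves legality. An enabled rail stays enabled until it switches. Until then, none of the rails that make its guard true is enabled.

\emph{The circuit.} Take $K\ge64$, and at least $32$ times the largest number of inputs of a gate below. The interval $[0,2]$ is invariant under \eqref{gate}. While $S_m\le1/2$, the output $x_m$ reaches $[1/2,2]$ within time $4\tau_m$ and stays there. While $S_m\ge K'$, for any $K'\ge K$, it reaches $[0,2/K']$ within the same time and stays there.

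Call a value \emph{high} if it is at least $1/2$, and \emph{low} if it is at most $2/K$. A gate with input weights $4K$ then computes NOR. One high input makes its output low, whatever the other inputs do.

A gate with a single input $x$ of weight $K/\vartheta^2$ becomes low if $x\ge\vartheta$, and high if $x\le\vartheta/K$. We represent each rail by one gate with $\tau=1$, and apply three such tests to its output $x$:
\begin{center}
\begin{tabular}{lll}
test & true if & false if\\\hline
on & $x\ge K^{-1}$ & $x\le K^{-2}$\\
hold & $x\ge K^{-4}$ & $x\le K^{-5}$\\
off & $x\le K^{-8}$ & $x\ge K^{-7}$
\end{tabular}
\end{center}
A feedforward circuit of NOR gates computes the guards from the on and off tests. It then computes the command
\[
\text{set}\ \vee\ (\text{hold}\wedge\neg\,\text{reset}).
\]
The negated command is fed to the rail through a chain of inverters with weights $4K_j$, where $K_0=K$ and $K_{j+1}=K_j^2/32$. An input below $2/K_j$ gives $S\le1/2$ at the next gate, so each inverter accepts the output of the previous one. With a long enough chain of the right parity, the rail has $S\le1/2$ when the command is true and $S\ge K^9$ when it is false.

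The speed of a rail is bounded independently of the other time constants. Choose $\Delta_t\le1$ such that a rail moves by less than $K^{-9}$ in time $2\Delta_t$. Make all other gates so fast that the feedforward circuits settle within time $\Delta_t$.

Initially, put on rails at $1$, off rails at $K^{-9}$, and the other gates strictly inside their settled ranges. Take $\delta_2<K^{-9}$ smaller than these margins. The feedforward circuits are then already settled on $[0,\Delta_t]$.

\emph{Correctness.} Declare that a rail switches on when $x$ rises to $K^{-3}$, and switches off when $x$ falls to $K^{-6}$. Call it \emph{secure} if it is on with $x\ge K^{-3}$, or off with $x\le K^{-6}$.

If a rail is off at time $t$, its on test is false throughout $[t-\Delta_t,t+\Delta_t]$. If it is on, its off test is false there. Hence a guard that is logically false at time $t$ is evaluated as false throughout $[t,t+\Delta_t]$. Similarly, the hold test is evaluated as true whenever $x\ge K^{-3}-K^{-9}$, and as false whenever $x\le K^{-6}+K^{-9}$.

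Suppose that at time $t$ the state is legal and every rail that is not enabled is secure. During $[t,t+\Delta_t]$, each of these rails is commanded toward its own value and remains secure. A rail enabled at time $t$ can switch at most once. If it does, it is secure for the rest of the interval, since its opposite guard was false at time $t$. By induction over these intervals, the state is always legal and all rails that are not enabled are secure.

Now let a rail be enabled. The rails that make its guard true are not enabled, so within time $4$ they reach $x\ge1/2$ or $x\le2K^{-9}$. The command takes its new value after a further time $\Delta_t$, and the rail switches within another $4$ units. By induction, every cell reaches stage $\nu$ by time $9\nu$.

The readout of a cell displays $(\nu,\mathsf a)$ when that rail has $x\ge K^{-3}$ and all other rails of the cell have $x\le K^{-6}$. Otherwise it is blank. A non-blank display can occur only in an even stage, and is then correct. It does occur on entry into each even stage, because all rails of the cell are secure at that instant. This proves Proposition~\ref{p3}. \hfill$\square$

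\subsection{Universal computation}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Propositions~\ref{p3}, \ref{p2} and \ref{p1} in this order, taking $\ell$ so large that $\epsilon<\epsilon_0$. As long as $|X_i|,|V_i|\le2$, Proposition~\ref{p1} supplies the hypothesis of Proposition~\ref{p2}, which gives $|X_i|,|V_i|\le1$. Both therefore apply for all time. The compositions of the encoders and of the observables are local, with $L=Bn$ and $P_0=P/B$. All changes of time are by constant factors.
\end{proof}

\begin{corollary}
Take $\alpha=0.139$, $k=0.6$ and $b=0.1$. There are rational $\epsilon,D_v>0$, and a fixed rational polynomial in the variables of finitely many oscillators, with the following property. Deciding from rational initial data whether this polynomial ever becomes positive under \eqref{fhn} is PSPACE-hard on rings. It is undecidable on $\mathbb Z$, even for data that are periodic outside a finite set.
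\end{corollary}

\begin{proof}
Choose an automaton that runs a universal Turing machine with polynomial space overhead. Arrange that it writes a permanent special symbol in cell $0$ exactly when the simulated program accepts. The rail of that symbol in register $0$ reaches $K^{-3}$ if the program accepts, and otherwise stays at or below $K^{-6}$.

Subtract an intermediate threshold from the corresponding observable. The gap between the two levels allows us to round its coefficients to rational numbers. The tolerance $\delta_0$ allows the same for $\epsilon$, $D_v$ and the finitely many values of the encoder.

On $\mathbb Z$, a finite input on a blank tape reduces the halting problem to our question. On a ring of polynomial length, the same encoding reduces acceptance by a polynomial-space machine to it.
\end{proof}

\section{Conclusion}

We have proved that a uniform ring of FHN relaxation oscillators, coupled only by diffusion of the inhibitor, is a universal computer. This establishes the possibility raised in Ref.~\cite{Menon} for the same equations and the same values of $\alpha$, $k$ and $b$. A single choice of $\epsilon$ and $D_v$ runs every program. In contrast to the continuum construction of Ref.~\cite{Cotler}, the kinetics are not designed and there are only two species. Information is stored in space, the error tolerance is the same for all inputs, and each step takes a bounded time.

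The result has clear limits. It requires strong coupling, $D_v\asymp1/(\epsilon\log^4(1/\epsilon))$ with $\epsilon$ small, and it does not cover the values $\epsilon=10^{-3}$ and $D_v\approx10^{-3}$ simulated in Ref.~\cite{Menon}. The blocks are very long and the tolerance is very small, so the construction is not a practical design. Our defects are also fixed in place, and whether the moving phase defects seen at weak coupling are universal remains open.

The mechanism gives the SPOD regime a new role. The oscillatory condition \eqref{osc} lets each arrested unit act as either a source or a sink of inhibitor. A frozen binary pattern can then set the parameters of the few units that remain active, so that a homogeneous medium holds both its circuit and its data in its own state.

\end{document}
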